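# On sampling displaced Gaussian states using squared walk weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a classical algorithm that samples, in total variation, the photon counts of a displaced Gaussian state. Its running time is governed by a parameter $\kappa$ that compares the squeezed light at the detectors with the coherent light. For instances of size $n$, the time is polynomial when $\kappa\le n^{-\eta}$, for any fixed $\eta>0$. It is quasi-polynomial when $\kappa$ is at most a suitable inverse polylogarithm. This has the following consequences for displaced Gaussian boson sampling:

(a) The worst-case complexity transition lies at $\kappa=n^{\pm o(1)}$, provided that ordinary Gaussian boson sampling is hard.

(b) A Haar-random device with evenly spread displacement can be simulated as soon as its coherent photons outnumber its squeezed photons by a factor $n^{\eta}$.

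(c) The simulation needs no loss or noise, and each detector may receive far less than one photon on average.

We simulate Bell's jump process, with rates given by low-degree polynomials of the photon counts. The polynomials come from an expansion along walks, whose error is controlled by sums of *squared* edge weights.

## 1. Introduction

The subject of this paper is the classical complexity of sampling photon counts from Gaussian states of light. Consider $M$ modes with annihilation operators $b=(b_1,\dots,b_M)$ and vacuum $|0\rangle$. A pure Gaussian state is specified by a unitary matrix $U$ (the *interferometer*), *squeezing parameters* $r_1,\dots,r_M\in[0,r]$ and a *displacement* $\alpha\in\mathbb C^M$. It is given by

$$\psi=\exp\big(\alpha\cdot b^\dagger-\bar\alpha\cdot b\big)\,\exp\big(\tfrac12\, b^\dagger\cdot Gb^\dagger-\tfrac12\, b\cdot\bar Gb\big)\,|0\rangle,\qquad G=U\operatorname{diag}(r_j)\,U^{T}. \tag{1.1}$$

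Counting the photons in every mode returns $\omega\in\mathbb N^M$ with probability $\mu(\omega)=|\langle\omega|\psi\rangle|^2$. Throughout, $r$ is a constant. The mean numbers of squeezed and coherent photons are $N_{\rm sq}=\sum_j\sinh^2r_j$ and $N_{\rm coh}=\|\alpha\|^2$. The size of the instance is $n=\lceil M+N_{\rm coh}\rceil$.

For $\alpha=0$, sampling from $\mu$ is *Gaussian boson sampling*, introduced by Hamilton et al. [10]. Following Aaronson and Arkhipov [1], it is conjectured to be classically hard even up to small total variation error, see [9]. At the other extreme, when all $|\alpha_x|$ tend to infinity, photon counting turns into homodyne detection and the rescaled counts become Gaussian. The question is how much displacement it takes to pass from the hard regime to the easy one.

Displacement is cheap to produce, and it occurs in applications such as vibronic spectra [12]. Thekkadath et al. [20] built a device with displacement and pointed out that the location of the transition is not understood. Li, Solomons, Bulmer, Patel and Walmsley [15] studied the question through the matching polynomial (see also [6]). They approximate output probabilities at high displacement, give evidence of hardness at low displacement, and estimate the transition numerically.

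The standard zero-free region for the matching polynomial, due to Heilmann and Lieb [11], bounds the *absolute values* of the edge weights. For a random interferometer this allows only about a constant number of squeezed photons, as we explain in Section 2. Koehler and Leung [14] exploit cancellations to obtain larger zero-free regions for independent random weights. A sampler, however, has to handle the graphs that $\mu$ itself selects.

Efficient samplers are known for graphs with non-negative weights [2], and for devices with enough loss or noise, e.g., [3, 16, 18]. The exact sampler for general states in [17] takes exponential time. Our aim is to treat noiseless devices with complex weights and polynomially many squeezed photons.

We use the following two quantities:

$$\nu_x=\sum\nolimits_j|U_{xj}|^2\sinh^2r_j,\qquad P_{xy}=\sum\nolimits_jU_{xj}U_{yj}\cosh r_j\sinh r_j .$$

Here $\nu_x$ is the mean number of squeezed photons at detector $x$, and $P_{xy}$ is their pair amplitude. When no entry of $\alpha$ is zero, we define the *squeezed-to-coherent ratio*

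$$\kappa=\max\Big\{\max_x\frac{\nu_x}{|\alpha_x|^2},\ \max_{x,y}\frac{|P_{xy}|^2}{|\alpha_x|^2|\alpha_y|^2}\Big\}. \tag{1.2}$$

Our main result is the following.

**Theorem 1.1.** *Fix $r>0$ and $\eta\in(0,1]$. For every state (1.1) with $\kappa\le n^{-\eta}$ and every $\varepsilon\in[\exp(-n^{\eta/10}),1)$, one can sample from $\mu$ within total variation distance $\varepsilon$ in time $C(r,\eta)\,(n/\varepsilon)^{O(1/\eta)}$.*

A much smaller excess of coherent light suffices for quasi-polynomial time.

**Theorem 1.2.** *For every $r>0$ there is $c>0$ such that the following holds. If $\varepsilon\in(0,1/2]$ and $\kappa\le c/\log^5(n/\varepsilon)$, then one can sample from $\mu$ within distance $\varepsilon$ in time $\exp(O(\log^2(n/\varepsilon)))$.*

Both results follow from a trade-off between accuracy and running time.

**Theorem 1.3.** *For every $r>0$ there is a constant $C$ such that the following holds. For every integer $k\ge1$ with $Ck^5\kappa\le1$ and every $\varepsilon\in(0,1)$, one can sample from $\mu$ within distance*

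$$\varepsilon+Cn^4\,(Ck^5\kappa)^{k/2}$$

*in time $(nk)^{O(k)}/\varepsilon$.*

A simple padding argument shows that the sign of the exponent in Theorem 1.1 is unlikely to be reversible.

**Theorem 1.4.** *Fix $r,\eta>0$. Suppose that all states with $\kappa\le n^{\eta}$ can be sampled within distance $\varepsilon$ in time $\mathrm{poly}(n/\varepsilon)$. Then the same is true for all states with $\alpha=0$.*

Theorems 1.1 and 1.4 determine the exponent of the worst-case transition. We do not determine what happens inside the remaining window, for instance at constant $\kappa$.

### 1.1. Further results for lossy devices

Loss is modelled by enlarging the interferometer and leaving some output modes undetected. For a set $W\subseteq[M]$ of detected modes, let $\kappa_W$ be defined by (1.2) with $x,y$ restricted to $W$.

**Theorem 1.5.** *Fix $r,c>0$ and $\eta\in(0,1]$. If $\kappa_W\le n^{-\eta}$, then the marginal of $\mu$ on $W$ can be sampled within distance $n^{-c}$ in polynomial time.*

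### 1.2. Results with random interferometers

For a Haar-random interferometer, the ratio $\kappa$ reduces to a comparison of total photon numbers.

**Theorem 1.6.** *Let $U$ be Haar-random, let $N_{\rm coh}\ge1$, and let $|\alpha_x|^2=N_{\rm coh}/M$ for all $x$, with arbitrary phases. With probability at least $1-1/n$, we have*

$$\kappa\le C(r)\,\frac{N_{\rm sq}}{N_{\rm coh}}\log^3n .$$

*In that event, $\mu$ can be sampled to any fixed inverse polynomial accuracy in polynomial time if $N_{\rm sq}\le n^{-\eta}N_{\rm coh}$, and in quasi-polynomial time if $N_{\rm sq}\le N_{\rm coh}/\log^9n$.*

For example, take $M=N_{\rm coh}^2$, so that almost all detectors see no photon. Then we can simulate $N_{\rm coh}^{0.99}$ squeezed photons in polynomial time.

If the coherent light enters through a single input port, then some detectors receive very little of it. In this case our result is weaker.

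**Theorem 1.7.** *Fix $\eta\in(0,1]$. Let $U$ be Haar-random and $\alpha_x=\sqrt{N_{\rm coh}}\,U_{x1}$. If $1+N_{\rm sq}\le n^{-2\eta}\sqrt{N_{\rm coh}}$, then there is a polynomial-time sampler whose error, averaged over $U$, is $O(n^{-\eta})$.*

We have not been able to remove the square root from Theorem 1.7.

*Notation.* The letter $C$ denotes constants that depend only on $r$ and may change from line to line. We write $\hat N_x=b_x^\dagger b_x$, $\psi(\omega)=\langle\omega|\psi\rangle$ and $\langle O\rangle=\langle\psi|O|\psi\rangle$. We also write $[t]_+=\max\{t,0\}$. Vector norms are Euclidean and matrix norms are operator norms, unless stated otherwise. Time means the expected number of arithmetic operations, evaluations of elementary functions and draws of uniform random numbers.

## 2. Approach

This section is informal, and the proofs do not rely on it.

Up to an explicit factor, $\psi(\omega)$ is a matching polynomial on the detected photons. Two photons in modes $x$ and $y$ are joined with weight

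$$w_{xy}=\frac{B_{xy}}{\gamma_x\gamma_y},\qquad B=U\operatorname{diag}(\tanh r_j)U^T,\qquad \gamma=\alpha-B\bar\alpha .$$

In the setting of Theorem 1.6 there are about $N_{\rm coh}$ photons, and a typical weight has modulus about $\sqrt{N_{\rm sq}}/N_{\rm coh}$. Hence, at a vertex,

$$\sum\nolimits_y|w_{xy}|\approx\sqrt{N_{\rm sq}},\qquad\text{whereas}\qquad\sum\nolimits_y|w_{xy}|^2\approx N_{\rm sq}/N_{\rm coh}.$$

The Heilmann–Lieb bound needs the first sum to be small. We want a method that needs only the second.

*Working in the Hilbert space norm.* For non-negative weights, Sinclair, Srivastava, Štefankovič and Yin [19] replace degree bounds by counts of walks. We also sum over walks, but we give up on controlling every outcome $\omega$. For an operator $O$ and a function $\Pi$, the squared norm $\|O\psi-\Pi(\hat N)\psi\|^2$ bounds the mean square error, under $\mu$, of $\Pi(\omega)$ as an estimate of the ratio $(O\psi)(\omega)/\psi(\omega)$. This norm can be estimated in Fock space, where the weights enter through their squares.

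*Polynomials that create excitations.* For each tuple of modes we construct a polynomial in the photon counts that acts on $\psi$ almost like a product of creation operators. These are Appell polynomials in the sense of probability theory [4, 8], adapted to normal ordering. Their definition removes all closed components from the Wick expansion, which matters because closed components can be as large as a power of $n$. What remains is a collection of open paths, and each step along a path gains a factor $C\sqrt\kappa$. We can therefore invert the expansion order by order.

*From ratios to samples.* We turn on the squeezing gradually, starting from independent Poisson counts. Bell's jump process [5, 21] transports a sample along this path, and its rates involve only ratios of the above kind. Amplitude ratios are used to transport samples through circuits in [7, 13]. Since the process follows the target law at all times, we need no bound on a mixing time.

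## 3. Sampling from polynomial approximations

Let $\mathcal M$ be the set of vectors $e\in\mathbb N^M$ whose entries sum to $1$ or $2$. For $e\in\mathcal M$, write $b_e=\prod_xb_x^{e_x}$.

**Definition 3.1.** A state $\psi$ has *$\delta$-approximants* if, for every $e\in\mathcal M$ and every $O\in\{b_e,b_e^\dagger\}$, there is a polynomial $\Pi$ with $\|O\psi-\Pi(\hat N)\psi\|\le\delta$.

For $s\in[0,1]$, let $\psi_s$ be the state (1.1) with the same $U$ and $\alpha$, and with squeezing parameters

$$r_j(s)=\tfrac12\operatorname{arsinh}(s\sinh2r_j).$$

Let $\mu_s$ be its distribution of counts. Then $\psi_1=\psi$, while $\mu_0$ is a product of Poisson laws with means $|\alpha_x|^2$. The pair matrix of $\psi_s$ is $sP$, and $r_j(s)\le r_j$. Hence

$$\kappa(\psi_s)\le\kappa(\psi)\qquad\text{for all }s\in[0,1]. \tag{3.1}$$

**Theorem 3.2 (Jump process).** *Suppose that every $\psi_s$ has $\delta$-approximants, and that each of their values can be computed in time $t$. Then, for every $\varepsilon\in(0,1)$, one can sample from $\mu$ within distance $\varepsilon+Cn^3\delta$ in time $t\cdot\mathrm{poly}(n)/\varepsilon$.*

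**Theorem 3.3 (Polynomial approximation).** *There is $C_0=C_0(r)\ge1$ such that the following holds. If $k\ge1$ and $C_0k^5\kappa\le1$, then $\psi$ has $\delta$-approximants of degree at most $k+1$, with*

$$\delta=Cn\,(C_0k^5\kappa)^{k/2}.$$

*Each of their values can be computed in time $(nk)^{O(k)}$.*

## 4. Structure of the paper

Section 5 collects standard facts about Gaussian states. We prove Theorem 3.2 in Section 6. Section 7 introduces the polynomials and bounds their expansion along walks. We use these bounds to prove Theorem 3.3 in Section 8. The theorems of the introduction are deduced in Section 9, and three routine claims are proved in the appendix.

## 5. Preliminaries for the Analysis

### 5.1. Gaussian states

Rotating the phase of a mode changes neither $\mu$ nor $\kappa$. In Sections 5–8 we therefore assume that $\alpha_x>0$ for all $x$.

Write (1.1) as $\psi=\mathcal W|0\rangle$, and set $c=\mathcal Wb\mathcal W^*$. The operators $c_j$ satisfy the canonical commutation relations, and $c_j\psi=0$. The Bogoliubov formula states that $a:=b-\alpha$ satisfies

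$$a=uc+vc^\dagger,\qquad u=U\operatorname{diag}(\cosh r_j)U^*,\qquad v=U\operatorname{diag}(\sinh r_j)U^T. \tag{5.1}$$

In particular, $\|u\|,\|v\|\le\cosh r$. With $Q=\bar U\operatorname{diag}(\sinh^2r_j)U^T$, we obtain

$$\langle a_xa_y\rangle=P_{xy},\qquad\langle a_x^\dagger a_y^\dagger\rangle=\bar P_{xy},\qquad\langle a_x^\dagger a_y\rangle=Q_{xy}. \tag{5.2}$$

Row $x$ of $v$, denoted $v_x$, satisfies $\|v_x\|^2=Q_{xx}=\nu_x$. We call $P,\bar P,Q,\bar Q$ the *link matrices*. This family is closed under transposition.

**Claim 5.1.** *Let $\kappa\le1$ and let $Z$ be a link matrix. For all $x,y$,*

$$\sum\nolimits_{z}|Z_{zy}|^2\le C\kappa\,\alpha_y^2\qquad\text{and}\qquad|Z_{xy}|^2\le\kappa\,\alpha_x^2\alpha_y^2 .$$

*Moreover, the matrix $A=\bar u+v$ is invertible, and $\|A^{-1}\|\le e^r$.*

**Claim 5.2.** *Replacing $\alpha$ by any $\alpha'\in\mathbb C^M$ changes $\mu$ by at most $e^r\|\alpha-\alpha'\|$ in total variation.*

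Gaussian states lie in the domain of every polynomial in $b,b^\dagger$. All vectors below are such polynomials applied to Gaussian states, so no questions about domains arise.

### 5.2. Wick's theorem

For a linear combination $L$ of the operators $c_j,c_j^\dagger$, let $L^+$ be its $c^\dagger$-part. Wick's theorem states that

$$L_1\cdots L_m\,\psi=\sum_\pi\ \prod_{\{i<j\}\in\pi}\langle L_iL_j\rangle\prod_{i\text{ unpaired}}L_i^+\ \psi, \tag{5.3}$$

where $\pi$ ranges over all partial pairings of $[m]$. By (5.1), we have $a_x^+=(vc^\dagger)_x$ and $(a_x^\dagger)^+=(\bar uc^\dagger)_x$.

### 5.3. Tensors

Let $\mathbb T_p=(\mathbb C^M)^{\otimes p}$ and $\mathbb T=\bigoplus_{p\ge0}\mathbb T_p$. For $T\in\mathbb T_p$, set

$$|T\rangle=\sum\nolimits_{j_1,\dots,j_p}T(j_1,\dots,j_p)\,c_{j_1}^\dagger\cdots c_{j_p}^\dagger\,\psi ,$$

and extend this linearly to $\mathbb T$. On $\mathbb T$ we use the norm $\|T\|=\sum_p\|T_p\|$. The *degree* of $T$ is the largest $p$ with $T_p\ne0$.

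The norm of $|T_p\rangle$ is $\sqrt{p!}$ times the norm of the symmetrisation of $T_p$. Hence

$$\big\||T\rangle\big\|\le\sqrt{d!}\,\|T\|\qquad\text{if }\deg T\le d. \tag{5.4}$$

Let $O\in\{b_e,b_e^\dagger\}$ with $e\in\mathcal M$. Substituting $b=\alpha+a$ and applying (5.3) gives an explicit tensor $T$ such that

$$O\psi=|T\rangle,\qquad\deg T\le2,\qquad\|T\|\le C(1+\max\nolimits_x\alpha_x)^2\le Cn. \tag{5.5}$$

## 6. Proof of Theorem 3.2: the jump process

We may assume that $\delta\le1$. Let $G_s=U\operatorname{diag}(r_j(s))U^T$, and let a dot denote the derivative in $s$. The squeezing generators commute for different $s$, because they share the matrix $U$. Therefore

$$\dot\psi_s=\mathcal K_s\psi_s,\qquad\mathcal K_s=\tfrac12\,a^\dagger\cdot\dot G_sa^\dagger-\tfrac12\,a\cdot\dot{\bar G}_sa .$$

We have $\|\dot G_s\|,\|\ddot G_s\|\le C$. A product of at most four of the operators $a_x,a_x^\dagger$ maps $\psi_s$ to a vector of norm at most $C$. Thus $\|\dot\psi_s\|\le CM^2$ and $\|\ddot\psi_s\|\le CM^4$, which gives

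$$\|\ddot\mu_s\|_1\le2\|\ddot\psi_s\|+2\|\dot\psi_s\|^2\le Cn^4. \tag{6.1}$$

Substituting $a=b-\alpha$, we get

$$\mathcal K_s=\sum\nolimits_{e\in\mathcal M}\big(\lambda_eb_e^\dagger-\bar\lambda_eb_e\big)+i\vartheta ,$$

where $\vartheta$ is real. Each $\lambda_e$ is an entry of $\dot G_s$, of $\dot G_s/2$ or of $-\dot G_s\alpha$. Hence $|\lambda_e|\le C\sqrt n$.

A *move* is a vector $f=\pm e$ with $e\in\mathcal M$. There are $M^2+3M\le4n^2$ moves. Set $O_e=\bar\lambda_eb_e$ and $O_{-e}=-\lambda_eb_e^\dagger$, and define the *flux*

$$\Phi_f(\omega)=\Big[2\operatorname{Re}\big(\overline{\psi_s(\omega)}\,(O_f\psi_s)(\omega)\big)\Big]_+ .$$

All functions of $\omega$ are extended by zero outside $\mathbb N^M$. Note that $\Phi_f(\omega)=0$ if $\omega+f\notin\mathbb N^M$. The following identity is Bell's [5].

**Lemma 6.1.** *We have $\dot\mu_s(\omega)=\sum_f\big(\Phi_f(\omega-f)-\Phi_f(\omega)\big)$.*

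*Proof.* Let $J_e(\omega)=2\operatorname{Re}\big(\bar\lambda_e\overline{\psi_s(\omega)}(b_e\psi_s)(\omega)\big)$. The operator $b_e$ shifts the occupation vector by $e$ and has real matrix entries. Hence

$$2\operatorname{Re}\big(\lambda_e\overline{\psi_s(\omega)}(b_e^\dagger\psi_s)(\omega)\big)=J_e(\omega-e).$$

It follows that $\dot\mu_s(\omega)=\sum_e(J_e(\omega-e)-J_e(\omega))$, since the term $i\vartheta$ does not contribute. It also follows that $\Phi_e(\omega)=[J_e(\omega)]_+$ and $\Phi_{-e}(\omega)=[-J_e(\omega-e)]_+$. The lemma is now a consequence of $J=[J]_+-[-J]_+$. $\square$

Multiplying the given approximants by $\bar\lambda_e$ or $-\lambda_e$, and using (5.5), we obtain polynomials $\Pi_f$ with

$$\|O_f\psi_s-\Pi_f(\hat N)\psi_s\|\le C\sqrt n\,\delta,\qquad\|\Pi_f(\hat N)\psi_s\|^2\le Cn^3 .$$

For a cap $\Lambda\ge1$, define the rate

$$\rho_{s,f}(\omega)=\min\big\{\Lambda,\ [2\operatorname{Re}\Pi_f(\omega)]_+\big\}\cdot\mathbf 1\{\omega+f\in\mathbb N^M\}.$$

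The map $t\mapsto[t]_+$ is $1$-Lipschitz, and $t-\min\{t,\Lambda\}\le t^2/\Lambda$ for $t\ge0$. Together with the Cauchy–Schwarz inequality, this gives

$$\|\Phi_f-\mu_s\rho_{s,f}\|_1\le2\|O_f\psi_s-\Pi_f(\hat N)\psi_s\|+\frac4\Lambda\|\Pi_f(\hat N)\psi_s\|^2\le C\Big(n\delta+\frac{n^3}\Lambda\Big). \tag{6.2}$$

*The algorithm.* Let $L=\lceil4n^2\Lambda\rceil$ and $h=1/L$. Draw $\omega$ from $\mu_0$. Then, for $s=0,h,\dots,1-h$, apply the following Markov kernel $R_s$: move to $\omega+f$ with probability $h\rho_{s,f}(\omega)$, and stay at $\omega$ with the remaining probability. The choice of $L$ ensures that the jump probabilities sum to at most one.

By construction,

$$(\mu_sR_s)(\omega)=\mu_s(\omega)+h\sum\nolimits_f\big((\mu_s\rho_{s,f})(\omega-f)-(\mu_s\rho_{s,f})(\omega)\big).$$

Taylor's formula, Lemma 6.1, (6.1) and (6.2) yield

$$\|\mu_{s+h}-\mu_sR_s\|_1\le Ch^2n^4+Ch\big(n^3\delta+n^5/\Lambda\big).$$

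Markov kernels contract the $\ell_1$-norm, so these errors add up over the $L$ steps. The law of the output is therefore within distance $C(n^3\delta+n^5/\Lambda)$ of $\mu$.

Take $\Lambda$ to be a large constant times $n^5/\varepsilon$. The algorithm then makes $O(n^7/\varepsilon)$ steps, and each step evaluates at most $4n^2$ polynomials. Theorem 3.2 follows. $\square$

## 7. The expansion along walks

Throughout this section, $\kappa\le1$.

### 7.1. Diagrams

Consider the normalised photon counts

$$X_x=\frac{\hat N_x-\alpha_x^2}{\alpha_x}=a_x+a_x^\dagger+\frac{a_x^\dagger a_x}{\alpha_x}. \tag{7.1}$$

Let $I$ be a finite set of *vertices*, and assign a mode $x_i$ to each $i\in I$. Repetitions are allowed. Let $X_I$ be the normal-ordered product of the operators $X_{x_i}$, that is, the product with all $a^\dagger$ moved to the left of all $a$.

Since $a$ and $b$ differ by scalars, normal ordering in $a$ agrees with normal ordering in $b$. Also, $(b_x^\dagger)^jb_x^j=\hat N_x(\hat N_x-1)\cdots(\hat N_x-j+1)$. Hence $X_I$ is a polynomial in $\hat N$ of degree at most $|I|$.

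We expand $X_I\psi$ using (7.1) and (5.3). The terms are indexed by *diagrams* on $I$, which are built as follows.

1. Each vertex $i$ receives one half-edge $a$, or one half-edge $a^\dagger$, or both. In the last case it has weight $1/\alpha_{x_i}$.
2. Some half-edges are paired. A pair at vertices $i,j$ has weight $Z_{x_ix_j}$, where $Z$ is the link matrix prescribed by (5.2).
3. The unpaired half-edges are called *legs*. A leg at $i$ contributes the operator $(vc^\dagger)_{x_i}$ if it is of type $a$, and $(\bar uc^\dagger)_{x_i}$ if it is of type $a^\dagger$.

The *value* of a diagram is the product of these commuting factors, and $X_I\psi$ is the sum of the values of all diagrams, applied to $\psi$.

Every component of a diagram is a path or a cycle, with at most two legs. A diagram is *closed* if it has no legs, and *open* if each of its components has a leg. Since $\langle\psi|c_j^\dagger=0$, the closed diagrams on $I$ sum to $\langle X_I\rangle$.

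Define polynomials $H_I$ in $\hat N$ by $H_\emptyset=1$ and

$$H_I=X_I-\sum\nolimits_{\emptyset\ne J\subseteq I}\langle X_J\rangle\,H_{I\setminus J}. \tag{7.2}$$

**Lemma 7.1.** *The vector $H_I\psi$ is the sum of the values of the open diagrams on $I$, applied to $\psi$.*

*Proof.* Let $Y_I$ be the sum of these values, with $Y_\emptyset=1$. Each diagram splits uniquely into a closed diagram on some $J\subseteq I$ and an open diagram on $I\setminus J$. Hence $X_I\psi=\sum_{J\subseteq I}\langle X_J\rangle Y_{I\setminus J}\psi$. Comparing with (7.2) and using induction on $|I|$ gives $H_I\psi=Y_I\psi$. $\square$

### 7.2. Bounds for a single path

A component is *trivial* if it is a single vertex with a single half-edge. The two trivial components at a vertex with mode $x$ have total value $(Ac^\dagger)_x$, where $A=\bar u+v$. From now on we merge them into one component with this value.

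Let $\Gamma$ be a non-trivial open component with $\ell$ vertices and $m\in\{1,2\}$ legs. Its *order* is $o(\Gamma)=\max\{\ell-1,1\}$. If $\ell=1$, then $m=2$. In all cases,

$$o(\Gamma)\le\ell\le2\,o(\Gamma)\qquad\text{and}\qquad m\le\ell+o(\Gamma). \tag{7.3}$$

The component defines a linear map $K_\Gamma:\mathbb T_\ell\to\mathbb T_m$. Given $T$, we multiply the value of $\Gamma$ by $T(x_1,\dots,x_\ell)$, sum over the modes, and record the coefficients of the creation operators on the legs.

**Lemma 7.2.** *We have $\|K_\Gamma\|\le(C\sqrt\kappa)^{o(\Gamma)}$.*

*Proof.* Number the vertices along the path. There are three cases.

*One vertex with two legs.* Here $K_\Gamma T=\sum_xT(x)\,\alpha_x^{-1}\,\bar u_x\otimes v_x$. Factoring out $\bar u^T$ from the first tensor factor gives

$$\|K_\Gamma T\|^2\le\|u\|^2\sum\nolimits_x|T(x)|^2\,\nu_x/\alpha_x^2\le C\kappa\|T\|^2 .$$

*At least two vertices and one leg.* Let the leg be at vertex $\ell$. Vertex $1$ has one half-edge and every other vertex has two. The scalar weight of the path is

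$$w(x_1,\dots,x_\ell)=\prod\nolimits_{i=1}^{\ell-1}Z^{(i)}_{x_ix_{i+1}}\big/\alpha_{x_{i+1}},$$

for some link matrices $Z^{(i)}$. The map $K_\Gamma$ sums $Tw$ over $x_1,\dots,x_{\ell-1}$ and then applies $\bar u^T$ or $v^T$. By the Cauchy–Schwarz inequality,

$$\|K_\Gamma\|^2\le C\max_{x_\ell}\sum_{x_1,\dots,x_{\ell-1}}\ \prod_{i=1}^{\ell-1}\frac{|Z^{(i)}_{x_ix_{i+1}}|^2}{\alpha_{x_{i+1}}^2}.$$

We sum over $x_1$, then over $x_2$, and so on. By Claim 5.1, each summation contributes at most $C\kappa$. Hence $\|K_\Gamma\|^2\le(C\kappa)^{\ell-1}$.

*At least two vertices and two legs.* The weight is now $w/\alpha_{x_1}$, and only the inner modes are summed. The same argument gives

$$\|K_\Gamma\|^2\le C\max_{x_1,x_\ell}\sum_{x_2,\dots,x_{\ell-1}}\frac{|Z^{(1)}_{x_1x_2}|^2}{\alpha_{x_1}^2\alpha_{x_2}^2}\ \prod_{i=2}^{\ell-1}\frac{|Z^{(i)}_{x_ix_{i+1}}|^2}{\alpha_{x_{i+1}}^2}.$$

The first fraction is at most $\kappa$, by the entrywise bound in Claim 5.1. Each of the $\ell-2$ summations then contributes at most $C\kappa$. Again, $\|K_\Gamma\|^2\le(C\kappa)^{\ell-1}$. $\square$

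### 7.3. Summing over diagrams

Write $H_{x_1\dots x_p}$ for $H_I$ when $I=[p]$. For $T\in\mathbb T_p$, define the polynomial

$$H[T]=\sum_{j_1,\dots,j_p}\ \sum_{x_1,\dots,x_p}T(j_1,\dots,j_p)\prod_{i=1}^p(A^{-1})_{j_ix_i}\ H_{x_1\dots x_p},$$

and extend this linearly to $\mathbb T$.

**Proposition 7.3.** *There are linear maps $E_1,E_2,\dots$ on $\mathbb T$ such that*

$$H[T]\,\psi=|T\rangle+\sum\nolimits_{j\ge1}|E_jT\rangle .$$

*If $\deg T\le d$, then*

(a) *$E_jT=0$ for $j>d$,*

(b) *$\deg E_jT\le d+j$,*

(c) *$\|E_jT\|\le(Cd^2\sqrt\kappa)^j\,\|T\|$.*

*Proof.* By linearity and the choice of norm on $\mathbb T$, it suffices to consider $T\in\mathbb T_p$ with $1\le p\le d$. We expand $H[T]\psi$ using Lemma 7.1. At a trivial component, the matrices $A^{-1}$ and $A$ cancel. So the diagram with only trivial components contributes $|T\rangle$.

Any other open diagram $\gamma$ contributes $|K_\gamma T\rangle$, where $K_\gamma$ is the following map. Up to a permutation of the factors, it is the tensor product of identities for the trivial components and of the maps $K_\Gamma\circ((A^{-1})^T)^{\otimes\ell}$ for the non-trivial components $\Gamma$.

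Let $o(\gamma)$ be the sum of the orders of the non-trivial components. Operator norms multiply under tensor products. Thus Lemma 7.2, Claim 5.1 and (7.3) give

$$\|K_\gamma\|\le(C\sqrt\kappa)^{o(\gamma)}.$$

On $\mathbb T_p$, let $E_j$ be the sum of $K_\gamma$ over the diagrams of order $j$. Statements (a) and (b) follow from (7.3).

For (c), we count the diagrams of order $j$. List their non-trivial components one after another, each along its path. For each listed vertex, record its label in $[p]$, whether it ends its component, and its half-edges in the order in which the path meets them. This leaves at most $8p$ choices per vertex, and the list determines the diagram. By (7.3), the list has at most $2j$ entries. There are therefore at most $2(8p)^{2j}\le(12p)^{2j}$ diagrams of order $j$, and (c) follows. $\square$

## 8. Proof of Theorem 3.3: polynomial approximation

Fix $O\in\{b_e,b_e^\dagger\}$, and let $T$ be the tensor in (5.5). Define $T^{(0)}=T$ and

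$$T^{(i)}=-\sum\nolimits_{j=1}^iE_jT^{(i-j)}\qquad(1\le i<k). \tag{8.1}$$

Our approximant is

$$\Pi=\sum\nolimits_{i=0}^{k-1}H[T^{(i)}].$$

By Proposition 7.3(b) and induction, $\deg T^{(i)}\le i+2\le k+1$. Hence $\Pi$ has degree at most $k+1$.

Let $\theta=C(k+1)^2\sqrt\kappa$, with the constant from Proposition 7.3(c). A second induction shows that $\|T^{(i)}\|\le(2\theta)^i\|T\|$, because $\sum_{j=1}^i\theta^j(2\theta)^{i-j}\le(2\theta)^i$.

Now apply Proposition 7.3 to each $H[T^{(i)}]$, and group the terms $E_jT^{(i)}$ according to $m=i+j$. For $1\le m<k$, they cancel $T^{(m)}$, by (8.1). By Proposition 7.3(a), only $j\le k+1$ occurs, so $m\le2k$. We are left with

$$\Pi\psi-O\psi=\sum_{m=k}^{2k}|S_m\rangle,\qquad S_m=\sum_{i=0}^{k-1}E_{m-i}T^{(i)}.$$

Here $\deg S_m\le m+2$, and

$$\|S_m\|\le\sum\nolimits_{i<k}\theta^{m-i}(2\theta)^i\,\|T\|\le(2\theta)^m\|T\| .$$

Set $\zeta=2\theta\sqrt{2k+2}$. Since $(m+2)!\le(2k+2)^{m+2}$, the bound (5.4) gives

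$$\big\||S_m\rangle\big\|\le(2k+2)\,\zeta^m\,\|T\| .$$

Choose $C_0\ge1$ so large that $8\zeta\le(C_0k^5\kappa)^{1/2}$ for all $k\ge1$. Our assumption then implies $\kappa\le1$ and $\zeta\le1/8$. Summing the geometric series and using $4k+4\le8^k$, we conclude that

$$\|\Pi\psi-O\psi\|\le(4k+4)\,\zeta^k\|T\|\le(C_0k^5\kappa)^{k/2}\,\|T\|\le Cn\,(C_0k^5\kappa)^{k/2}.$$

It remains to bound the running time. All tensors in (8.1) have degree at most $k+1$. There are $(2k)^{O(k)}$ diagrams on at most $k+1$ vertices, and each $K_\gamma$ can be applied in time $(nk)^{O(k)}$. For each tuple of at most $k+1$ modes, the numbers $\langle X_J\rangle$ are sums over closed diagrams. The recursion (7.2) then gives $H_{x_1\dots x_p}(\omega)$ in $(2k)^{O(k)}$ operations. So $\Pi(\omega)$ can be computed in time $(nk)^{O(k)}$. $\square$

## 9. Proof of the results in Section 1

### 9.1. Proof of Theorem 1.3

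By (3.1), Theorem 3.3 applies to every $\psi_s$ with the same bound on $\delta$. The result follows from Theorem 3.2. $\square$

### 9.2. Proof of Theorem 1.1

Take

$$k=\Big\lceil\frac{40}{\eta}\cdot\frac{\log(n/\varepsilon)}{\log n}\Big\rceil .$$

The lower bound on $\varepsilon$ gives $k=O(n^{\eta/10}/\eta)$. For $n$ larger than some $n_0(r,\eta)$, we therefore have $k\le n$ and $Ck^5\kappa\le n^{-\eta/4}$. Then

$$Cn^4(Ck^5\kappa)^{k/2}\le Cn^4\,n^{-\eta k/8}\le Cn^4(\varepsilon/n)^5\le\varepsilon/2 .$$

We apply Theorem 1.3 with $\varepsilon/2$. The running time is $n^{O(k)}/\varepsilon=(n/\varepsilon)^{O(1/\eta)}$.

For $n\le n_0$, the mean photon number is bounded and $\varepsilon$ is bounded away from zero. By Markov's inequality, it suffices to compute the probabilities of a bounded number of outcomes, which can be done exactly [17]. $\square$

### 9.3. Proof of Theorem 1.2

Take $k=\lceil C_1\log(n/\varepsilon)\rceil$, with $C_1=C_1(r)$ so large that $Cn^4e^{-k}\le\varepsilon/2$. For small enough $c$, we have $Ck^5\kappa\le e^{-2}$. Theorem 1.3 with $\varepsilon/2$ gives the result. $\square$

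### 9.4. Proof of Theorem 1.4

Consider a state on $M$ modes with no displacement. Displace each mode by $\varepsilon/(2e^r\sqrt M)$. By Claim 5.2, this changes $\mu$ by at most $\varepsilon/2$. The new state has $\kappa\le CM^2/\varepsilon^4$.

Append $\lceil(CM^2/\varepsilon^4)^{1/\eta}\rceil$ unsqueezed modes that are not coupled to the others and have displacement $1$. This leaves $\kappa$ unchanged and ensures that $\kappa\le n^\eta$, while $n=\mathrm{poly}(M/\varepsilon)$. Run the assumed sampler with accuracy $\varepsilon/2$ and discard the appended modes. $\square$

### 9.5. Proof of Theorem 1.5

Displacing undetected modes does not affect the marginal on $W$. For $y\notin W$, set $|\alpha_y|^2=n^\eta\cosh^2r$. Then $\nu_x\le n^{-\eta}|\alpha_x|^2$ holds for every mode $x$. For $y\notin W$ and any $x$, we also have

$$|P_{xy}|^2\le\nu_x\cosh^2r\le n^{-\eta}|\alpha_x|^2|\alpha_y|^2 .$$

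So the new state has $\kappa\le n^{-\eta}$. Its size is at most $Cn^2$, and Theorem 1.1 applies with exponent $\eta/3$ for large $n$. $\square$

### 9.6. Proof of Theorems 1.6 and 1.7

**Claim 9.1.** *For Haar-random $U$, the following holds with probability at least $1-1/n$. For every $D\ge1$ and every displacement with $\min_x|\alpha_x|^2\ge D/M$, we have $\kappa\le CN_{\rm sq}\log^3n/D$.*

For Theorem 1.6, take $D=N_{\rm coh}$ and apply Theorems 1.1 and 1.2.

For Theorem 1.7, take $D=n^{-\eta}\sqrt{N_{\rm coh}}$, so that $D\ge n^\eta(1+N_{\rm sq})$. Obtain $\alpha'$ from $\alpha$ by raising every $|\alpha_x|^2$ that is below $D/M$ to this value, keeping the phase. We have $\Pr(|U_{x1}|^2<t)\le Mt$, so each mode is modified with probability at most $D/N_{\rm coh}$. Hence

$$\mathbb E\|\alpha-\alpha'\|^2\le D^2/N_{\rm coh}=n^{-2\eta}.$$

By Claim 5.2, the expected change in $\mu$ is $O(n^{-\eta})$. The modified state has size at most $2n$. By Claim 9.1, it has $\kappa\le Cn^{-\eta}\log^3n$ with probability at least $1-1/n$. In that event we apply Theorem 1.1 with exponent $\eta/2$ and accuracy $n^{-\eta}$. Otherwise we output anything. $\square$

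## Appendix A. Some standard proofs

### A.1. Proof of Claim 5.1

By the unitarity of $U$,

$$\sum_z|P_{zy}|^2=\sum_j|U_{yj}|^2\cosh^2r_j\sinh^2r_j,\qquad\sum_z|Q_{zy}|^2=\sum_j|U_{yj}|^2\sinh^4r_j .$$

Both sums are at most $\nu_y\cosh^2r\le C\kappa\alpha_y^2$. The entrywise bound for $P$ is part of (1.2). Since $Q$ is positive semidefinite, $|Q_{xy}|^2\le\nu_x\nu_y\le\kappa^2\alpha_x^2\alpha_y^2$.

Next, $AA^*=I+Q+\bar Q+P+\bar P$ is real and symmetric. For a real vector $f$ and $g=U^*f$, we have

$$f^TAA^*f=\|A^Tf\|^2=\sum\nolimits_j|g_j\cosh r_j+\bar g_j\sinh r_j|^2\ge e^{-2r}\|f\|^2 .$$

Thus all singular values of $A$ are at least $e^{-r}$. $\square$

### A.2. Proof of Claim 5.2

Let $\beta=\alpha'-\alpha$. By (5.1), the overlap of the two states has modulus $\exp(-\|\beta'\|^2/2)$, where $\beta'=u\beta-v\bar\beta$. Their trace distance is therefore at most $\|\beta'\|\le e^r\|\beta\|$. The trace distance bounds the total variation distance between the outcomes of any measurement. $\square$

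### A.3. Proof of Claim 9.1

We have $\Pr(|U_{xj}|^2>t)=(1-t)^{M-1}$ for $t\in[0,1)$. Let $t=C\log n/M$. By a union bound, all entries of $U$ satisfy $|U_{xj}|^2\le t$ with probability at least $1-1/(2n)$. In that event, $\nu_x\le tN_{\rm sq}$ for all $x$.

Multiplying the columns of $U$ by independent uniform phases preserves both its law and the moduli of its entries. Conditionally on the original matrix, $P_{xy}$ then becomes a sum of independent centred terms. The $j$-th term has modulus at most $t\cosh r\sinh r_j$.

Apply Hoeffding's inequality to the real and imaginary parts, and take a union bound. Except with probability $1/(2n)$, we get $|P_{xy}|^2\le Ct^2N_{\rm sq}\log n$ for all $x,y$. Substituting both bounds into (1.2) and using $D\ge1$ proves the claim. $\square$

## References

[1] S. Aaronson and A. Arkhipov. The computational complexity of linear optics. *Theory of Computing* 9, 2013.

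[2] K. Anand, Z. Chen, M. Cryan, G. Freifeld, L. A. Goldberg, H. Guo and X. Zhang. Simulating Gaussian boson sampling on graphs in polynomial time. arXiv:2511.16558.

[3] A. Angrisani and H. Mhiri. Polynomial-time classical simulation of boson and fermion sampling under thermal loss. arXiv:2611.08444.

[4] F. Avram and M. S. Taqqu. Noncentral limit theorems and Appell polynomials. *Ann. Probab.* 15, 1987.

[5] J. S. Bell. Beables for quantum field theory. In *Speakable and Unspeakable in Quantum Mechanics*, Cambridge University Press, 1987.

[6] K. Brádler, R. Israel, M. Schuld and D. Su. A duality at the heart of Gaussian boson sampling. arXiv:1910.04022.

[7] S. Bravyi, D. Gosset and Y. Liu. How to simulate quantum measurement without computing marginals. arXiv:2112.08499.

[8] L. Giraitis and D. Surgailis. Multivariate Appell polynomials and the central limit theorem. In *Dependence in Probability and Statistics*, Birkhäuser, 1986.

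[9] D. Grier, D. J. Brod, J. M. Arrazola, M. B. de Andrade Alonso and N. Quesada. The complexity of bipartite Gaussian boson sampling. arXiv:2110.06964.

[10] C. S. Hamilton, R. Kruse, L. Sansoni, S. Barkhofen, C. Silberhorn and I. Jex. Gaussian boson sampling. *Phys. Rev. Lett.* 119, 2017.

[11] O. J. Heilmann and E. H. Lieb. Theory of monomer-dimer systems. *Comm. Math. Phys.* 25, 1972.

[12] J. Huh, G. G. Guerreschi, B. Peropadre, J. R. McClean and A. Aspuru-Guzik. Boson sampling for molecular vibronic spectra. *Nature Photonics* 9, 2015.

[13] G. Kalachev, P. Mosharev, Z. Zou, P. Panteleev and M.-H. Yung. Pilot-wave simulator: exact classical sampling from ideal and noisy quantum circuits up to hundreds of qubits. arXiv:2510.24218.

[14] F. Koehler and P. K. Leung. Approximating the permanent of a random matrix with polynomially small mean: zeros and universality. arXiv:2604.01367.

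[15] Z. Li, N. R. Solomons, J. F. F. Bulmer, R. B. Patel and I. A. Walmsley. A complexity transition in displaced Gaussian boson sampling. *npj Quantum Information* 11, 2025.

[16] Y. Lim. Classical simulation of lossy Gaussian boson sampling beyond square-root regime, arXiv:2610.06526; Boson sampling is fragile to loss, arXiv:2611.01434.

[17] N. Quesada and J. M. Arrazola. Exact simulation of Gaussian boson sampling in polynomial space and exponential time. arXiv:1908.08068.

[18] S. Rahimi-Keshari, T. C. Ralph and C. M. Caves. Sufficient conditions for efficient classical simulation of quantum optics. arXiv:1511.06526.

[19] A. Sinclair, P. Srivastava, D. Štefankovič and Y. Yin. Spatial mixing and the connective constant: optimal bounds. *Probab. Theory Related Fields* 168, 2017.

[20] G. S. Thekkadath, S. Sempere-Llagostera, B. A. Bell, R. B. Patel, M. S. Kim and I. A. Walmsley. Experimental demonstration of Gaussian boson sampling with displacement. arXiv:2202.00634.

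[21] J. C. Vink. Quantum mechanics in terms of discrete beables. *Phys. Rev. A* 48, 1993.
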